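\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\proof}{\noindent{\bf Proof\ \ }}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\A}{{\mathcal A}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ot}{\otimes}
\newcommand{\gs}{\sigma}
\newcommand{\wG}{{\widehat G}}
\newcommand{\wH}{{\widehat H}}
\newcommand{\tC}{{\widetilde C}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}

\title{Thin Coverings and Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent
{\bf Abstract.} We give a short proof of the Billig--Lau classification of
thin coverings of quasifinite simple modules. The members of any covering
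are images of projections which are linear combinations of the isomorphisms
between the module and its twists. The classification follows from one
commutation relation for these projections. Neither the structure theory of
quantum tori nor a density theorem is needed.
\end{small}

\setcounter{section}{-1}
\section{Introduction}

In \cite{BL}, Y.~Billig and M.~Lau used thin coverings to pass from simple
modules to graded-simple ones. Their motivation came from multiloop Lie
algebras, and the construction has since been applied to the classification
of modules for twisted toroidal Lie algebras \cite{rao}.

Let $\A$ be an associative algebra graded by a finite abelian group $G$.
Subspaces $C_g$ $(g\in G)$ of a simple $\A$-module $M$ form a {\em covering}
if

\smallskip
(i)\quad\ $\A_pC_g\subseteq C_{g+p}$ whenever $g,p\in G$,

(ii)\quad the $C_g$ together span $M$.
\smallskip

\noindent
A covering is {\em thin} if it contains no other covering. The main result
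of \cite{BL} lists the thin coverings of a quasifinite module $M$. It
consists of Theorems 4.3 and 4.4 there, whose finite-dimensional cases are
Theorems 3.17 and 3.27. The answer depends on the group $\wH$ of characters
$\eta$ of $G$ for which there is an isomorphism $T_\eta$ from $M$ to its
twist $M^\eta$. Up to a shift, each thin covering is built from a line in a
fixed subspace $N\subseteq M$ on which the $T_\eta$ act irreducibly.

The original proof brings a cyclotomic quantum torus to normal form and works
out its representations. It then computes the grading of $\End_\C(M)$, finds
all simple $\A_0$-submodules of $M$, and passes from $\wH$ to the full
character group by the density theorem and a dimension count. The
quasifinite case requires a second pass with a graded density theorem.

Graded-simple modules were later studied by A.~Elduque and M.~Kochetov
\cite{EK1,EK2} and by V.~Mazorchuk and K.~Zhao \cite{MZ}, using graded
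division algebras and loop modules. Another route to the simple
$\A_0$-submodules of $M$ is the duality of Schur--Weyl type from orbifold
theory \cite{DY,yam,DRY}. The shortest proof of this duality that we know,
due to C.~Dong, L.~Ren, and C.~Yang \cite{DRY}, combines the density theorem,
averaging, and the semisimplicity of twisted group algebras. To classify
coverings in this way, one must still determine their remaining components.

We work with the whole covering at once, and study neither the image of $\A$
in $\End_\C(M)$ nor the $\A_0$-submodules of $M$. In Section \ref{one}, we
show that for every covering there are scalars $c_\eta$ such that
$\sum_\eta c_\eta\, g(\eta)^{-1}T_\eta$ projects $M$ onto $C_g$ for all $g$.
In Section \ref{two}, we deduce that a covering must meet $N$, and that
membership in it can be tested inside $N$. This classifies the thin
coverings. Section \ref{three} puts the answer in the form given in
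\cite{BL}, and also determines which lines give equivalent coverings. We use
only Schur's Lemma, the complete reducibility of a sum of simple modules, and
the characters of finite abelian groups.

Several ingredients are known. The proof of Lemma \ref{proj} combines the
decomposition of a loop module into twists (cf.~\cite{EK2}, Section 3) with
the usual proof of the graded Maschke theorem \cite{NaOy}. The lemma is a
relative of the classical description of summands of induced modules by
idempotents in twisted group algebras \cite{conlon}. The cancellation of
cocycles in $\Hom_\C(N,M)$ belongs to Clifford theory \cite{clifford}, and
evaluation at a vector of $N$ is used in \cite{yam,DRY} to embed multiplicity
spaces in $M$. A grading on a sum of $\dim N$ copies of $M$ also appears in
\cite{EK1}, Section 3. Our contribution is the use of projections to describe
coverings, and the resulting membership test (Lemma \ref{test}).

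\medskip

\noindent
{\bf Note:} Algebras are unital and modules are left modules. The field $\C$
may be replaced throughout by any algebraically closed field whose
characteristic does not divide the order of the group. Results in \cite{BL}
are numbered as in the arXiv version, and none of them is used in our proofs.

\section{Coverings and Projections}\label{one}

Let $\A=\bigoplus_{k\in Z}\A_{(k)}$ be an associative algebra graded by an
arbitrary abelian group $Z$. All $\A$-modules and $\A$-submodules will be
$Z$-graded, and their homomorphisms will preserve degrees. We fix a module
$M=\bigoplus_{k\in Z}M_{(k)}$ which is simple in this sense and
{\em quasifinite}, meaning that $\dim M_{(k)}<\infty$ for all $k$.
Finite-dimensional simple modules are the case $Z=0$.

Let $\wG$ be a finite abelian group of degree-preserving automorphisms of
$\A$. We write $G=\Hom(\wG,\C^*)$ additively, so that
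$(g+p)(\gs)=g(\gs)p(\gs)$. The $Z$-graded subspaces
$$\A_g=\{a\in\A\ |\ \gs(a)=g(\gs)a \hbox{ for all }\gs\in\wG\}$$
form a $G$-grading of $\A$.

Call a family $C=\{C_g\ |\ g\in G\}$ of $Z$-graded subspaces of a module
{\em compatible} if $\A_pC_g\subseteq C_{g+p}$ for all $g,p$. Its sum is then
a submodule, so the {\em coverings} of $M$ are just the compatible families
in $M$ with a nonzero member. A covering is {\em thin} if it is minimal under
componentwise inclusion. The coverings {\em equivalent} to $C$ are its shifts
$\{C_{g+p}\ |\ g\in G\}$. Since $p$ has finite order, a covering cannot
properly contain one of its shifts, so allowing shifts in the ordering, as in
\cite{BL}, gives the same thin coverings.

The external direct sum $\tC=\bigoplus_{g\in G}C_g$ of a covering is a
$G$-graded module. Its nonzero $G$-graded submodules correspond to the
coverings contained in $C$. Thus $\tC$ is graded-simple exactly when $C$ is
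thin.

For a module $X$ and $\gs\in\wG$, the {\em twist} $X^\gs$ is the space $X$
with $a\in\A$ acting as $\gs(a)$. A homomorphism $X\to X^\gs$ is therefore a
degree-preserving linear operator $E$ on $X$ with $Ea=\gs(a)E$ for all
$a\in\A$. Let
$$\wH=\{\eta\in\wG\ |\ M\cong M^\eta\},$$
and choose an isomorphism $T_\eta:M\to M^\eta$ for each $\eta\in\wH$. Any
endomorphism of $M$ has an eigenvalue on some $M_{(k)}$, and hence is scalar.
Schur's Lemma thus takes the form
\begin{equation}\label{schur}
\Hom_\A(M,M^\gs)=
\begin{cases}
\C T_\gs&\hbox{if }\gs\in\wH,\\
0&\hbox{otherwise.}
\end{cases}
\end{equation}
As $T_\xi T_\eta$ is an isomorphism $M\to M^{\xi\eta}$, the set $\wH$ is a
subgroup of $\wG$, and
\begin{equation}\label{cocycle}
T_\xi T_\eta\in\C^*\,T_{\xi\eta}\qquad(\xi,\eta\in\wH).
\end{equation}
Put $H=\Hom(\wH,\C^*)$, and let $\psi:G\to H$ be the restriction map, which
is surjective.

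\begin{lemma}\label{proj}
Let $C$ be a compatible family in a finite direct sum $X$ of copies of $M$.
There are homomorphisms $E_\eta:X\to X^\eta$ $(\eta\in\wH)$ such that, for
every $g\in G$, the operator
$$e_g=\sum_{\eta\in\wH}g(\eta)^{-1}E_\eta$$
is a projection of $X$ onto $C_g$. In particular, $C_g$ depends only on
$\psi(g)$.
\end{lemma}
\proof
Let $\C[G]$ have basis $\{[g]\ |\ g\in G\}$, and make $L=X\ot\C[G]$ an
$\A$-module by
$$a(x\ot[g])=ax\ot[g+p]\qquad(a\in\A_p).$$
The vectors $\epsilon_\gs=\sum_g g(\gs)^{-1}[g]$ $(\gs\in\wG)$ are another
basis of $\C[G]$, and $a(x\ot\epsilon_\gs)=\gs(a)x\ot\epsilon_\gs$. Hence
$L\cong\bigoplus_\gs X^\gs$ is a finite direct sum of simple modules. There
is therefore a module projection $\pi$ of $L$ onto its submodule
$\bigoplus_g C_g\ot[g]$.

Define $e_gx$ to be the coefficient of $[g]$ in $\pi(x\ot[g])$. Then $e_g$ is
a degree-preserving projection of $X$ onto $C_g$. Since $\pi$ commutes with
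$\A$, we have $e_{g+p}\,a=a\,e_g$ for $a\in\A_p$. The Fourier coefficients
$E_\gs=|G|^{-1}\sum_g g(\gs)e_g$ consequently satisfy
$$E_\gs a=|G|^{-1}\sum_{g\in G}(g+p)(\gs)\,e_{g+p}\,a
=p(\gs)\,aE_\gs=\gs(a)E_\gs .$$
So $E_\gs$ is a homomorphism $X\to X^\gs$, and it vanishes for
$\gs\notin\wH$ by (\ref{schur}). Fourier inversion gives the formula for
$e_g$.\qed

\section{Classification of Thin Coverings}\label{two}

By (\ref{cocycle}), the operators $T_\eta$ span a finite-dimensional algebra
$\R$ which contains their inverses. Every vector of $M$ lies in a
finite-dimensional $\R$-submodule, so $M$ has simple $\R$-submodules, and
they are finite-dimensional. Fix any one of them, $N$.

The space $W=\Hom_\C(N,M)$ inherits a $Z$-grading and an $\A$-action from
$M$. The scalars in (\ref{cocycle}) cancel under conjugation, so
$f\mapsto T_\eta fT_\eta^{-1}$ is a representation of $\wH$ on $W$. Thus $W$
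is the direct sum of the $Z$-graded eigenspaces
$$W_h=\{f\in W\ |\ T_\eta f=h(\eta)fT_\eta\hbox{ for all }\eta\in\wH\}
\qquad(h\in H).$$
The relation $T_\eta a=\eta(a)T_\eta$ gives
$\A_gW_h\subseteq W_{h+\psi(g)}$. Every nonzero $f\in W_h$ is injective,
because its kernel is a proper $\R$-submodule of $N$.

For a nonzero vector $n\in N$, set
\begin{equation}\label{Cn}
C_g(n)=\{f(n)\ |\ f\in W_{\psi(g)}\}.
\end{equation}
The family $C(n)=\{C_g(n)\}$ is compatible. It is a covering, since the
inclusion $N\to M$ belongs to $W_0$, and so $n\in C_0(n)$. The next lemma
compares it with an arbitrary covering.

\begin{lemma}\label{test}
Let $C$ be a covering of $M$.

(i)\quad\ $N\cap C_p\neq0$ for some $p\in G$.

(ii)\quad For all $g,p\in G$, $n\in N$, and nonzero $f\in W_{\psi(g)}$,
$$f(n)\in C_{g+p}\quad\Longleftrightarrow\quad n\in C_p .$$
\end{lemma}
\proof
By Lemma \ref{proj} and (\ref{schur}), there are scalars $c_\eta$ such that
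$e_g=\sum_\eta c_\eta\,g(\eta)^{-1}T_\eta$ projects $M$ onto $C_g$ for every
$g$. These operators preserve $N$.

Since $C$ has a nonzero member, some $c_\eta$ is nonzero. Then
$\sum_p p(\eta)e_p=|G|\,c_\eta T_\eta$ is invertible, so
$0\neq e_pN\subseteq N\cap C_p$ for some $p$. This proves (i).

For $f\in W_{\psi(g)}$, we have $g(\eta)^{-1}T_\eta f=fT_\eta$, and hence
$$e_{g+p}\,f(n)=f(e_p\,n).$$
As $f$ is injective, $e_{g+p}$ fixes $f(n)$ if and only if $e_p$ fixes $n$.
This is (ii).\qed

\begin{theorem}\label{main}
The coverings $C(n)$, $0\neq n\in N$, are thin, and every thin covering of
$M$ is equivalent to one of them. The graded module associated with $C(n)$ is
isomorphic to $\bigoplus_{g\in G}W_{\psi(g)}$, whatever the choice of $n$.
\end{theorem}
\proof
Suppose that $C$ is a covering contained in $C(n)$. Some $C_g$ contains a
nonzero vector $f(n)$ with $f\in W_{\psi(g)}$. Lemma \ref{test}(ii), read
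from left to right, gives $n\in C_0$. Read from right to left, it then gives
$C(n)\subseteq C$. Thus $C(n)$ is thin.

Now let $C$ be any thin covering, and choose $0\neq n\in N\cap C_p$ by
Lemma \ref{test}(i). By Lemma \ref{test}(ii), $C_g(n)\subseteq C_{g+p}$ for
all $g$, and equality holds because $C$ is thin.

Finally, evaluation at $n$ commutes with $\A$. It maps $W_{\psi(g)}$
bijectively onto $C_g(n)$, since nonzero elements of $W_{\psi(g)}$ are
injective.\qed

\section{Explicit form of the classification}\label{three}

It remains to write (\ref{Cn}) in the coordinates used in \cite{BL}. Note
that for $0\neq f\in W_h$, the image $f(N)$ is a simple $\R$-submodule of
$M$, since $f$ is injective and commutes with each $T_\eta$ up to a nonzero
scalar.

\begin{lemma}\label{decomp}
The $\R$-module $M$ has an isotypic decomposition of the form
\begin{equation}\label{NV}
M\cong\bigoplus_{h\in H}N\ot V^h,\qquad
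T_\eta(n\ot v)=T_\eta n\ot h(\eta)v\quad(v\in V^h),
\end{equation}
in which the $Z$-grading is carried by the (possibly zero) spaces $V^h$.
\end{lemma}
\proof
The space $\Hom_\C(N,M_{(k)})$ is spanned by its intersections with the
$W_h$, so $M_{(k)}$ is a sum of simple $\R$-modules $f(N)$ as above.
Extracting a direct sum for each $k$, we get $M=\bigoplus_if_i(N)$ with
nonzero $Z$-homogeneous maps $f_i\in W_{h_i}$. If $\theta:f_i(N)\to f_j(N)$
is an $\R$-isomorphism, we may replace $f_j$ with $\theta f_i\in W_{h_i}$. We
can therefore arrange that isomorphic summands have the same $h_i$. Let $V^h$
be the span of the $f_i$ with $h_i=h$, and send $n\ot f$ to $f(n)$.\qed

\bigskip

By (\ref{cocycle}), the conjugation action of the abelian group $\wH$
preserves each line $\C T_\xi$. Denote the character by which it acts there
by $-\gamma(\xi)\in H$, so that
$$T_\xi T_\eta=\gamma(\xi)(\eta)\,T_\eta T_\xi
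\qquad\hbox{and}\qquad T_\xi|_N\in W_{-\gamma(\xi)}.$$
Again by (\ref{cocycle}), $\gamma:\wH\to H$ is a group homomorphism.

\begin{lemma}\label{EndN}
Every nonzero $f\in W_h$ with $f(N)\subseteq N$ is a multiple of some
$T_\xi|_N$. Consequently, the operators $T_\xi|_N$ span $\End_\C(N)$.
\end{lemma}
\proof
If $\gamma(\xi)(\eta)=1$ for all $\xi$, then $T_\eta$ is central in $\R$. It
is then scalar on $N$, which forces $h(\eta)=1$. By duality for finite
abelian groups, $h$ lies in the subgroup $\gamma(\wH)$, say $h=-\gamma(\xi)$.
Now $T_\xi^{-1}f$ commutes with $\R$, so it is scalar by Schur's Lemma. The
last assertion holds because $\End_\C(N)$ is an $\wH$-invariant subspace of
$W$, and so is spanned by eigenvectors.\qed

\begin{theorem}\label{Hcov}
In any decomposition of the form (\ref{NV}), we have
\begin{equation}\label{formula}
C_g(n)=\sum_{\xi\in\wH}T_\xi n\ot V^{\psi(g)+\gamma(\xi)}
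\qquad(0\neq n\in N).
\end{equation}
These families are thin coverings of $M$, and up to equivalence there are no
others. Moreover, $C(n)=C(n')$ if and only if $\C n=\C n'$, and $C(n)$ is
equivalent to $C(n')$ if and only if $\C n=\C T_\xi n'$ for some $\xi\in\wH$.
\end{theorem}
\proof
The decomposition identifies $W$ with $\bigoplus_h\End_\C(N)\ot V^h$. The
subspace $T_\xi|_N\ot V^{h+\gamma(\xi)}$ lies in $W_h$. By Lemma \ref{EndN},
these subspaces span $W$ as $\xi$ and $h$ vary. Since the sum of the $W_h$ is
direct,
$$W_h=\sum_{\xi\in\wH}T_\xi|_N\ot V^{h+\gamma(\xi)}.$$
Evaluating at $n$ gives (\ref{formula}), and the second assertion is
Theorem \ref{main}.

Suppose that $C_g(n)=C_{g+p}(n')$ for all $g$. Then $n=f(n')$ for some
$f\in W_{\psi(p)}$. The simple $\R$-modules $f(N)$ and $N$ both contain $n$,
so they coincide, and $f$ is a multiple of some $T_\xi|_N$. If $p=0$, then
$f$ commutes with $\R$ and is scalar. Conversely, $C(n)$ depends only on
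$\C n$, and $C(T_\xi n')$ is a shift of $C(n')$ because
$W_hT_\xi=W_{h-\gamma(\xi)}$.\qed

\bigskip

To compare this with \cite{BL}, choose generators $\eta_1,\ldots,\eta_r$ of
$\wH$. For ${\bf a}\in\Z^r$, the monomial
${\bf T^a}=T_{\eta_1}^{a_1}\cdots T_{\eta_r}^{a_r}$ is a nonzero multiple of
$T_\xi$, where $\xi=\eta_1^{a_1}\cdots\eta_r^{a_r}$. Hence $\R$ is the image
of the quantum torus of \cite{BL}, and the character $\gamma({\bf a})$
defined there is our $\gamma(\xi)$. When $\wG=\wH$, formula (\ref{formula})
becomes
$$C_h(n)=\sum_{{\bf a}\in\Z^r}{\bf T^a}(n)\ot V^{h+\gamma({\bf a})},$$
and we obtain Theorems 3.17 and 4.3 of \cite{BL}.

Theorems 3.27 and 4.4 of \cite{BL} relate $G$-coverings to $H$-coverings,
that is, to coverings for the grading
$\A^H_h=\bigoplus_{\psi(g)=h}\A_g$ defined by $\wH$. They are contained in
the following statement.

\begin{theorem}\label{Gcov}
Let $\A$, $M$, $\wG$, and $\wH$ be as in Section \ref{one}.

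(i)\quad\ For all $k,l\in Z$ and $g\in G$, the spaces $\A_{(l-k)}\cap\A_g$
and $\A_{(l-k)}\cap\A^H_{\psi(g)}$ have the same image in
$\Hom_\C(M_{(k)},M_{(l)})$.

(ii)\quad The rule $C_g=D_{\psi(g)}$ is a bijection from the $H$-coverings
$D$ of $M$ to the $G$-coverings $C$ of $M$. It restricts to a bijection
between the thin coverings.

(iii)\ \ Any two thin $G$-coverings of $M$ give graded-simple modules which
are isomorphic after a shift of the $G$-grading.
\end{theorem}
\proof
Let $u_1,\ldots,u_d$ be a basis of $M_{(k)}$, and put
$x=(u_1,\ldots,u_d)\in M^{\oplus d}$. The family $\{\A_gx\}$ is compatible,
so $\A_gx$ depends only on $\psi(g)$ by Lemma \ref{proj}. Hence
$\A_gx=\A^H_{\psi(g)}x$. Taking components of degree $l$ gives (i).

The rule in (ii) takes $H$-coverings to $G$-coverings. It is injective
because $\psi$ is onto, and surjective by the last assertion of
Lemma \ref{proj}. It preserves inclusions in both directions, so it matches
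the minimal coverings.

Part (iii) is contained in Theorem \ref{main}.\qed

\begin{remark}{\em
Quasifiniteness was used only to obtain (\ref{schur}) and to choose a finite
basis of $M_{(k)}$. All the results therefore hold for any $Z$-graded-simple
module whose degree-preserving endomorphisms are scalars, provided that
$M_{(k)}$ is replaced in Theorem \ref{Gcov}(i) by an arbitrary
finite-dimensional subspace of it.}
\end{remark}

We finish with the smallest case of \cite{BL}, Example 3.25.

\begin{example}{\em
Let $Z=0$, $\A=M_2(\C)$, and $M=\C^2$. Let $\wG$ be generated by the
conjugations by
$\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
Then $\wH=\wG$, $N=M$, and $W_g=\A_g$, so $C_g(n)=\A_gn$. By
Theorem \ref{Hcov}, the equivalence classes of thin coverings correspond
bijectively to the orbits of the four transformations
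$z\mapsto\pm z^{\pm1}$ on the projective line.}
\end{example}

\end{document}
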